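# Asymptotic enumeration of transitive and propelinear perfect codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $1+o(1)$, the number of inequivalent transitive binary perfect codes and extended perfect codes. We show that almost all of them are propelinear and have full rank. Almost all belong to an explicit family, obtained by twisting the quadratic codes of Krotov and Potapov. For every prime power $q$, we also prove that the number of transitive $q$-ary perfect codes of length $n$ is $q^{(1+o(1))n^2/(2q^2)}$.

## 1. Introduction

Two codes are *equivalent* if an isometry of the Hamming space maps one to the other. A code $C$ is *transitive* if its isometry group $\operatorname{Aut}C$ is transitive on $C$. It is *propelinear* if some subgroup of $\operatorname{Aut}C$ acts regularly on $C$. All our codes contain $0$, and "perfect" means 1-perfect.

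A binary *extended perfect* code of length $n=2^r$ is a set of even-weight words such that every odd-weight word is adjacent to exactly one of them. It has distance 4 and size $2^{n-r-1}$. Deleting a coordinate gives a perfect code of length $n-1$. The *rank* of either code is the dimension of its span, and rank $n-1$ is called *full*.

**Previous results.** Potapov [8] constructed $\exp(c\sqrt n)$ inequivalent transitive extended perfect codes. Borges, Mogilnykh, Rifà and Solov'eva [2] proved that these codes are propelinear. The best known lower bound is due to Krotov and Potapov [5]: for every prime power $q$ and every admissible length $n$, there are at least
$$q^{\,n^2/(2q^2)-O(n\log n)} \tag{1}$$
inequivalent propelinear $q$-ary perfect codes. In the binary case, all these codes have rank at most one more than the Hamming code.

Krotov and Potapov also proved the upper bounds $2^{(1+o(1))(n\log_2 n)^2}$ for transitive codes and $q^{(1+o(1))n^2\log_2 n}$ for propelinear codes. The enumeration of subgroups of symmetric groups by Roney-Dougal and Tracey [9], applied to $S_{2n}$, improves the binary upper bound to $2^{n^2/4+o(n^2)}$. This is still about the square of (1).

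Transitive perfect codes need not be propelinear [6]. Propelinear perfect codes of all possible lengths and ranks were found in [4], with four cases left open there.

**New results.** In Theorems 1 and 2, codes are binary, $n=2^r$ and $k=2^{r-1}-r$.

**Theorem 1.** *The number of inequivalent transitive extended perfect codes of length $n$ is*
$$\bigl(1+O(r^2/n)\bigr)\,\frac{2^{\binom k2+(r-1)(r-3)}}{(r-1)!}.$$
*The number of inequivalent transitive perfect codes of length $n-1$ is*
$$\bigl(1+O(r^2/n)\bigr)\,\frac{2^{\binom k2+(r-1)(r-2)}}{(r-1)!}.$$
*Both formulas also hold for propelinear codes.*

This follows from a description of the typical code. Twisted quadratic codes are defined in Section 2.

**Theorem 2.** *Consider the equivalence classes of transitive extended perfect codes of length $n$, or of transitive perfect codes of length $n-1$.*

*(a) All but a fraction $O(2^{-n/6})$ are twisted quadratic codes (respectively, punctured twisted quadratic codes) and are propelinear.*

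*(b) All but a fraction $O(r/n^2)$ have full rank. For all but a fraction $O(r/n^2)$ of the perfect codes, $\operatorname{Aut}C$ itself acts regularly on $C$.*

*(c) For every $r\ge4$, propelinear perfect codes of every rank from $n-r-1$ to $n-1$ exist.*

Part (c) covers the four cases left open in [4]. Our last theorem shows that (1) has the correct leading term over every finite field.

**Theorem 3.** *Fix a power $q$ of a prime $p$. The number of transitive $q$-ary codes of length $n$ and distance at least 3, whose size is a power of $p$ and at least $q^n/p^\rho$, is at most*
$$q^{\,n^2/(2q^2)+O(\rho n+n^{3/2}\log n)}.$$
*In particular, for admissible $n$, the number of inequivalent transitive (or propelinear) $q$-ary perfect codes is $q^{\,n^2/(2q^2)+O(n^{3/2}\log n)}$.*

Section 2 studies the twisted quadratic codes, and Section 3 proves Theorem 3. Section 4 shows that almost every transitive extended perfect code has almost all its coordinates arranged in pairs. Section 5 determines what happens on the remaining coordinates.

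Two ideas in Section 3 are borrowed. Revealing a small substructure that nearly determines the orbits comes from the enumeration of racks by Ashford and Riordan [1]. Reducing to bounded orbits is a technique from subgroup enumeration [9, 10]. Besides (1), the only non-textbook result we use is the following.

**Module bound** ([10, Theorems 1.3 and 1.6]; see also [3]). *If a $p$-group is transitive on $s\ge2$ points, then every submodule of its permutation module over $\mathbb F_p$ has a generating set of size at most $s/\sqrt{\log_2 s}$.*

## 2. Twisted quadratic codes

### 2.1 Graphs of quadratic functions

For a finite set $J$, let $E_J$ be the group of maps
$$[a,b,c]:(\sigma,y)\mapsto(\sigma+a+c\cdot y,\ y+b),\qquad a\in\mathbb F_2,\quad b,c\in\mathbb F_2^J,$$
on $\mathbb F_2\times\mathbb F_2^J$. The element $z=[1,0,0]$ is central, and $E_J/\langle z\rangle$ is elementary abelian. The commutator of $[a,b,c]$ and $[a',b',c']$ is $z^{\,b\cdot c'+b'\cdot c}$.

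A function on a binary vector space is *quadratic* if it has degree at most 2 and vanishes at $0$.

**Lemma 4.** *Let $0\in Y\subseteq\mathbb F_2^J$ and $f:Y\to\mathbb F_2$, with $f(0)=0$. Let $U\le E_J$ be the stabilizer of the graph $\{(f(y),y):y\in Y\}$. Then $U$ is transitive on the graph if and only if $Y$ is a subspace and $f$ is quadratic. In that case $z\notin U$, the group $U$ is elementary abelian of order $2^{|J|}$, and its stabilizer of the origin is*
$$U_0=\{[0,0,c]:c\in Y^\perp\}.$$

*Proof.* We have $[a,b,c]\in U$ exactly when $Y+b=Y$ and $f(y+b)+f(y)=a+c\cdot y$ on $Y$. A function has degree at most 2 exactly when all its derivatives are affine. This gives the first assertion and the formula for $U_0$, so $|U|=|Y||Y^\perp|$. Since $z\notin U$, the group $U$ embeds in $E_J/\langle z\rangle$. ∎

### 2.2 The construction

Let $r\ge4$ and $\mathbb A=\mathbb F_2^{r-1}$. The extended Hamming code
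$$\mathcal H=\Bigl\{y\in\mathbb F_2^{\mathbb A}:\ \sum y_\alpha=0,\ \sum y_\alpha\alpha=0\Bigr\}$$
has dimension $k$. Its dual consists of the affine functions on $\mathbb A$. Its group of coordinate permutations is $\mathrm{AGL}=\mathrm{AGL}(r-1,2)$, which acts faithfully on $\mathcal H$.

A *matching* $M$ is a set of disjoint two-element subsets of $\mathbb A$. Call it *independent* if the vectors $\alpha+\beta$, for $\{\alpha,\beta\}\in M$, are linearly independent. In that case $|M|\le r-1$, so some point is unmatched.

Write words of length $n$ as $x=(u_\alpha,u'_\alpha)_{\alpha\in\mathbb A}$. Define $\sigma(x)=\sum u_\alpha$ and
$$
y_\alpha(x)=\begin{cases}
u_\alpha+u'_\alpha,&\alpha\text{ unmatched},\\
u_\alpha+u'_\alpha+(u_\alpha+u_\beta)(u_\alpha+u'_\alpha+u_\beta+u'_\beta),&\{\alpha,\beta\}\in M.
\end{cases}
$$

**Definition.** For a quadratic $f:\mathcal H\to\mathbb F_2$ and an independent matching $M$, the *twisted quadratic code* is
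$$C(f,M)=\{x:\ y(x)\in\mathcal H,\ \sigma(x)=f(y(x))\}.$$

For $M=\varnothing$ these are the extended binary codes of [5]. The twist interchanges $u_\alpha$ and $u_\beta$ whenever the four bits at $\alpha,\beta$ have odd sum. It is a relabelling of inner codes of the kind familiar from concatenation constructions [7].

Call the four coordinates belonging to an edge of $M$ a *quad*. A *cell* is a quad or the pair of coordinates of an unmatched point. Let $z_\alpha$ be the word with support $\{u_\alpha,u'_\alpha\}$, and put $\psi=(\sigma,y)$.

Let $\mathcal G_M$ be the group of isometries $g$ that preserve each cell and for which $y(gx)+y(x)$ is independent of $x$. Let $E^M\le E_{\mathbb A}$ be defined by $c_\alpha=c_\beta$ for all $\{\alpha,\beta\}\in M$.

**Lemma 5.** *There is a homomorphism $g\mapsto\bar g$ from $\mathcal G_M$ onto $E^M$ with $\psi g=\bar g\psi$. Given a word $x$ and an element $e\in E^M$ with $e(0)=\psi(x)$, exactly one $g\in\mathcal G_M$ satisfies $g0=x$ and $\bar g=e$.*

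*Proof.* The group $\mathcal G_M$ is a direct product over the cells. It suffices to show that each factor is transitive on the words of its cell, acts on $(\sigma,y)$ in the stated form, and has a stabilizer of $0$ of order two. The generator of this stabilizer should add $y_\alpha$ to $\sigma$ for a pair, and $y_\alpha+y_\beta$ for a quad.

For a pair this is clear. For a quad, write $(u,u',v,v')=(u_\alpha,u'_\alpha,u_\beta,u'_\beta)$ and $\sigma=u+v$. Substitution gives:

| Image of $(u,u',v,v')$ | Image of $(\sigma,y_\alpha,y_\beta)$ |
|---|---|
| $(v',v,u',u)$ | $(\sigma+y_\alpha+y_\beta,\ y_\alpha,\ y_\beta)$ |
| $(v,u'+1,u,v')$ | $(\sigma,\ y_\alpha+1,\ y_\beta)$ |
| $(v,u',u,v'+1)$ | $(\sigma,\ y_\alpha,\ y_\beta+1)$ |
| $(u+1,u'+1,v+1,v'+1)$ | $(\sigma,\ y_\alpha,\ y_\beta)$ |

The triple determines the word up to complementation. Hence these four isometries generate a transitive group.

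The unit vectors at $u',v$ have $y=(1,0)$, and those at $u,v'$ have $y=(0,1)$. The weight-two words with $y=0$ have supports $\{u,u'\}$ and $\{v,v'\}$. So the only nontrivial coordinate permutation preserving $y$ is the first map in the table. The four maps therefore generate the whole factor. ∎

For a word $x$, let $\Pi_x$ be the set of weight-two words $w$ with $y(x+w)=y(x)$. Their supports form a perfect matching of the coordinates. They are the pairs $\{u_\alpha,u'_\alpha\}$, except on quads where $x$ is odd, where they are $\{u_\alpha,u'_\beta\}$ and $\{u_\beta,u'_\alpha\}$. Each $w\in\Pi_x$ has $\sigma(w)=1$, and the fibre of $y$ through $x$ is $x+\langle\Pi_x\rangle$.

Every quad is odd in some word of $C=C(f,M)$. So the components of the graph $\bigcup_{x\in C}\Pi_x$ are the cells, and each quad is a 4-cycle.

**Proposition 6.** *The code $C=C(f,M)$ is a propelinear extended perfect code. Deleting any coordinate outside the quads gives a propelinear perfect code. If $f$ is not linear, these codes have rank $n-r+|M|$.*

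*Proof.* The map $\psi$ sends the neighbours of $x$ bijectively to the points $(\sigma',y(x)+e_\alpha)$, where $\sigma'\in\mathbb F_2$ and $\alpha\in\mathbb A$. This holds at $x=0$, and hence everywhere by Lemma 5. The words $x$ and $y(x)$ have the same parity. Since $\mathcal H$ is extended perfect, so is $C$.

Fix an unmatched point $\omega$, and let $U$ be the stabilizer of the graph of $f$. Consider the homomorphism
$$U\to\mathbb F_2^M\times\mathbb F_2,\qquad [a,b,c]\mapsto\bigl((c_\alpha+c_\beta)_{\{\alpha,\beta\}\in M},\ c_\omega\bigr).$$
Since $M$ is independent, its restriction to $U_0\cong\mathcal H^\perp$ is onto. Its kernel therefore contains a complement $R$ to $U_0$ in the elementary abelian group $U$. The group $R\le E^M$ is regular on the graph of $f$. By Lemma 5, its preimage in $\mathcal G_M$ is regular on $C$. This preimage fixes both coordinate positions at $\omega$, so it is also regular on the punctured code.

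Let a linear functional $\lambda$ vanish on $C$. We have $x+w+z_\omega\in C$ for $x\in C$ and $w\in\Pi_x$. Hence $\lambda$ takes one value $\lambda_0$ on all such $w$. It follows that $\lambda+\lambda_0\sigma$ has constant coefficients on each cell. Thus $\lambda=\lambda_0\sigma+c\cdot y$, with $c_\alpha=c_\beta$ on the edges of $M$.

If $f$ is not linear, such a functional vanishes on $C$ exactly when $\lambda_0=0$ and $c\in\mathcal H^\perp$. These functionals form a space of dimension $r-|M|$. ∎

If $a_1,\dots,a_{r-1}$ is a basis of $\mathbb A$, the edges $\{a_{i+1},a_i+a_{i+1}\}$, with cyclic indices, form an independent matching. Its subsets, together with the Hamming code, prove **Theorem 2(c)**.

### 2.3 Equivalence

Put $B_f(y,y')=f(y+y')+f(y)+f(y')$. Each of the $2^{\binom k2}$ alternating forms on $\mathcal H$ arises in this way. Call a form *generic* if its radical contains no word of weight 4 and its stabilizer in $\mathrm{AGL}$ is trivial.

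All but a fraction $2^{-k+O(r^2)}$ of the forms are generic. Indeed, a given nonzero word lies in the radical with probability $2^{1-k}$. If $1\ne\vartheta\in\mathrm{AGL}$, choose $y\in\mathcal H$ with $\vartheta y\ne y$. For a $\vartheta$-invariant form, the row $B(y,\cdot)$ determines the row $B(\vartheta y,\cdot)$, so invariance has probability at most $2^{2-k}$. Now take a union bound.

**Proposition 7.** *Let $r$ be large.*

*(a) If $(B_f,M)$ and $(B_{f'},M')$ lie in the same $\mathrm{AGL}$-orbit, then $C(f,M)$ and $C(f',M')$ are equivalent.*

*(b) If $B_f$ is generic, the converse holds, and $\operatorname{Aut}C(f,M)\le\mathcal G_M$.*

*(c) If $B_f$ is generic, puncturing $C(f,M)$ gives exactly $n/2-2|M|$ inequivalent transitive perfect codes. They are propelinear, and their codeword stabilizers have order $2^{r-1-|M|}$.*

*Proof.* (a) After permuting $\mathbb A$, assume that $M=M'$ and $f+f'=c\cdot y$. By independence, we can add an element of $\mathcal H^\perp$ to $c$ so that $[0,0,c]\in E^M$. Now apply Lemma 5.

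(b) Let $\theta$ map $C(f',M')$ to $C=C(f,M)$. Composing with an element of $\mathcal G_M\cap\operatorname{Aut}C$, we may assume that $\theta$ is a coordinate permutation.

Suppose that a word $w$ of weight 4 avoids the quads of $M$ and satisfies $C+w=C$. Then $y(w)$ lies in the radical of $B_f$. Thus $y(w)=0$, and $w=z_\alpha+z_\beta$ for some $\alpha,\beta$.

There are only $O(r)$ quads. So we can choose three $M'$-unmatched points $\alpha_i$ such that the words $\theta z_{\alpha_i}$ avoid the quads of $M$. Apply the previous paragraph to $\theta(z_{\alpha_1}+z_{\alpha_2})$ and $\theta(z_{\alpha_1}+z_{\alpha_3})$, and intersect the supports. This gives $\theta z_{\alpha_1}=z_\omega$ for an unmatched $\omega$.

For $x\in C$, the set $\Pi_x$ consists exactly of the weight-two words $w$ with $x+w+z_\omega\in C$. Hence $\theta$ carries the matchings $\Pi_x$ of one code to those of the other. In particular, it preserves $\Pi_0$, maps cells to cells, and respects their 4-cycles.

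The four symmetries of such a cycle that preserve $\Pi_0$ are generated by the first map in the table and the interchange of $\alpha$ and $\beta$. Therefore $\theta=g\vartheta$, where $g\in\mathcal G_M$ fixes $0$ and $\vartheta$ is a permutation of $\mathbb A$ taking $M'$ to $M$. It follows that $\vartheta$ preserves $\mathcal H$ and takes $B_{f'}$ to $B_f$. When $(f',M')=(f,M)$, genericity gives $\vartheta=1$.

(c) The classes of punctured codes correspond to the orbits of $\operatorname{Aut}C$ on coordinates. The automorphism group of a punctured code is the stabilizer of the deleted coordinate.

If $i$ lies in the quad of $\alpha$, then $y(x+e_i)+y(x)$ takes different values at the codewords $0$ and $z_\alpha+z_\omega$. By (b), no automorphism fixing $i$ maps one of these codewords to the other. So the punctured code is not transitive.

Each unmatched pair is a single orbit, by (b) and the automorphism corresponding to $[0,0,\mathbf 1]$. Proposition 6 applies to these pairs. After puncturing at $\omega$, the stabilizer of $0$ corresponds to the affine functions $c$ with $c_\omega=0$ and $c_\alpha=c_\beta$ on $M$. ∎

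## 3. Counting transitive codes over any finite field

Let $F=\mathbb F_q$. Implicit constants in this section depend only on $q$.

Let $C$ be as in Theorem 3, and fix a Sylow $p$-subgroup $G$ of $\operatorname{Aut}C$. Since $|C|$ is a power of $p$, the group $G$ is transitive on $C$. The arguments below apply to any transitive $p$-subgroup of $\operatorname{Aut}C$. Unless qualified, an *orbit* is an orbit of $G$ on coordinates.

We use two elementary facts.

* A $p$-group of degree $N$ has order at most $p^{(N-1)/(p-1)}\le2^N$. Thus a $p$-group of isometries of $F^S$, which acts faithfully on $S\times F$, has order at most $2^{q|S|}$.
* A group acting transitively on a connected graph is generated by the stabilizer of a vertex and any elements taking that vertex to its neighbours. One neighbour from each orbit of the stabilizer suffices.

Fix a Sylow $p$-subgroup $P\ge G$ of the isometry group of $F^n$. There are $2^{O(n\log n)}$ choices for $P$.

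### 3.1 Large orbits

**Lemma 8.** *For each $\eta>0$ there is $L$ such that every $p$-group of degree $N$, all of whose orbits have more than $L$ points, is generated by at most $\eta N$ elements.*

*Proof.* For $L>p^a$, take nested invariant partitions $\mathcal B_0,\dots,\mathcal B_a$ of the orbits, where the blocks of $\mathcal B_j$ have size $p^j$. Let $N_j$ be the kernel of the action on $\mathcal B_j$.

The group $N_j/N_{j-1}$ embeds in the permutation module on $\mathcal B_j$. Filtering by orbits and using the module bound, it needs at most $Np^{-j}/\sqrt{\log_2(L/p^a)}$ module generators. The quotient by $N_a$ needs at most $N/p^a$ generators. A set that normally generates a finite $p$-group generates it. Choose $a$ large, and then $L$ large. ∎

Fix $L$ for $\eta=1/(4q^4)$. Let $\ell(G)$ be the number of coordinates in orbits of size greater than $L$.

### 3.2 Frames

For a union of orbits $A$, let $I$ be its complement and put $X=F^I$. The group $G$ acts on both $F^A$ and $X$. Write $g^A$ for the first action.

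For $T\subseteq I$, let $X_T\cong F^T$ be the set of words of $X$ supported in $T$. Let $H\le G$ be the stabilizer of $0\in X$. For a union of orbits $T\subseteq I$, put
$$K_T=\{g\in G:g0\in X_T\}.$$
This is the setwise stabilizer of $X_T$.

**Lemma 9.** *We can choose $A$, with $|A|\le\ell(G)+L(\rho+\sqrt n)$, so that:*

*(i) all orbits in $I$ have size at most $L$;*

*(ii) $G$ is transitive on $X$;*

*(iii) for each orbit $\Omega\subseteq I$, there are at most $\sqrt n$ orbits in $I$ on which $K_\Omega$ induces more coordinate permutations than $H$.*

*Proof.* Order the orbits $\Omega_1,\Omega_2,\dots$, and let $C_t$ be the projection of $C$ to the first $t$ orbits. By transitivity, the fibres of $C_t\to C_{t-1}$ have a common size, which is a power of $p$. This size is less than $q^{|\Omega_t|}$ for at most $\rho$ values of $t$. Put those orbits and all large orbits into $A$. Every word of $X$ then extends to a codeword, one orbit at a time. This gives (i) and (ii), which survive enlarging $A$.

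While some $\Omega$ violates (iii), add it to $A$. This replaces $H$ by $K_\Omega$. Consider the sum, over all orbits, of $\log_2$ of the order of the permutation group induced there by $H$. It is at most $n$, and each step increases it by more than $\sqrt n$. So there are at most $\sqrt n$ steps. ∎

Fix such an $A$. Colour the words of $X$ by cosets:
$$\gamma(g0)=g^AH^A\qquad(g\in G).$$
Then $\gamma(gx)=g^A\gamma(x)$. The colour of $x$ determines its nonempty fibre $\{a\in F^A:(a,x)\in C\}=\gamma(x)0$. Since $C$ has distance at least 3,
$$\gamma(x)\ne\gamma(x')\quad\text{whenever }1\le d(x,x')\le2. \tag{2}$$

An isometry is determined by the images of $0$ and its neighbours. So (2) shows that $H$ acts faithfully on $F^A$, and $|H|\le2^{q|A|}$.

For each orbit $\Omega\subseteq I$ and each $u\in X_\Omega$, choose $g_u\in G$ with $g_u0=u$, taking $g_0=1$. There are $O(n)$ such words $u$.

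Call a pair of distinct orbits $\Omega,\Omega'\subseteq I$ *good* if:

* **(G1)** $K_\Omega$ and $H$ induce the same coordinate permutations on $\Omega'$, and likewise with $\Omega,\Omega'$ interchanged;
* **(G2)** $\gamma(u)\ne\gamma(v)$ whenever $u\in X_\Omega$, $v\in X_{\Omega'}$ and at least one of them has weight one.

By (2), each colour belongs to at most one word of weight one. So (G2) fails for $O(n)$ pairs. By Lemma 9, all but $O(n^{3/2})$ pairs are good.

The *frame* of $(C,G)$ consists of $P$, $A$, the orbit partition, the group $H$, the set of good pairs, and all the isometries $g_u^A$. The group $H$ has at most $q|A|$ generators, each in $P$. Each $g_u^A$ lies in the group induced on $F^A$ by the stabilizer of $A$ in $P$, which has order at most $2^{q|A|}$. Hence the number of frames with $\ell(G)=\ell$ is at most
$$2^{O(n(\ell+\rho+\sqrt n\log n))}. \tag{3}$$

The frame determines $\gamma$ on each $X_\Omega$. Together with the colours of the neighbours of $u$, it also determines $g_u$. Indeed, for $v$ of weight one, $g_uv$ is the unique neighbour of $u$ with colour $g_u^A\gamma(v)$.

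Now $G$ is generated by $H$ and the $g_u$ with $u$ of weight one. Thus **the frame and the colours of the words of weight two determine $C$.**

### 3.3 Codes with the same frame

Fix a frame. Let $(C,G)$ and $(C',G')$ have this frame, with colourings $\gamma,\gamma'$. We record three properties.

**Transport.** If $\gamma'(x')=\gamma(x)$, there is an isometry $\varphi$ of $X$, preserving each orbit, such that $\varphi x'=x$ and $\gamma'(y)=\gamma(\varphi y)$ whenever $y$ differs from $x'$ within a single orbit.

To see this, choose $g\in G$ and $g'\in G'$ with $g0=x$ and $g'0=x'$. Multiplying $g'$ on the right by an element of $H$, we may assume $g^A=g'^A$. Take $\varphi=gg'^{-1}$, and use that $\gamma=\gamma'$ on each $X_\Omega$.

**Comparison.** Let $u\in X_\Omega$ and $v\in X_{\Omega'}$, where $\Omega\ne\Omega'$. The action of $g_u$ on $F^{\Omega'}$ fixes $0$. In terms of this action,
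$$\gamma(u,v)=g_u^A\gamma(g_u^{-1}v),\qquad \gamma'(u,v)=\gamma(u,\lambda_uv), \tag{4}$$
where $\lambda_u$ is the action of $g_ug_u'^{-1}$ on $F^{\Omega'}$.

**Cancellation.** Suppose that $\{\Omega,\Omega'\}$ is good and $\gamma(u_1,v_1)=\gamma(u_2,v_2)$. If $d(u_1,u_2)\le1$, then $u_1=u_2$. The same holds for $v_1,v_2$. This follows from (G2) after moving $(u_1,v_2)$ to $0$ by an element of $G$.

Write $X_i$ for the line $X_{\{i\}}$. The next lemma is the source of the factor $q^{-2}$ in Theorem 3.

**Lemma 10.** *Let $\{\Omega,\Omega'\}$ be good, $i\in\Omega$ and $j\in\Omega'$. Either the $q$ coordinates $\lambda_u(j)$, for $u\in X_i$, are distinct, or they all equal $j$ and $\gamma=\gamma'$ on $X_i\times X_j$.*

*Proof.* Suppose that $\lambda_{u_1}(j)=\lambda_{u_2}(j)$ with $u_1\ne u_2$. Take $v\in X_j$ and put $v_t=\lambda_{u_t}v$ for $t=1,2$. Then $d(v_1,v_2)\le1$.

Apply transport to $\gamma'(u_1,v)=\gamma(u_1,v_1)$. We obtain an isometry $\varphi$ of $F^\Omega$, fixing $u_1$, such that
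$$\gamma'(u,v)=\gamma(\varphi u,v_1)\qquad(u\in X_\Omega).$$
At $u=u_2$ this gives $\gamma(u_2,v_2)=\gamma(\varphi u_2,v_1)$. Cancellation gives $v_1=v_2$. Both $u_2$ and $\varphi u_2$ are neighbours of $u_1$, so (2) gives $\varphi u_2=u_2$. Thus $\varphi$ preserves the line $X_i$.

For $u\in X_i$ we have $\gamma(u,\lambda_uv)=\gamma(\varphi u,v_1)$ and $d(u,\varphi u)\le1$. Cancellation gives $\varphi u=u$, and then (2) gives $\lambda_uv=v_1$. Taking $u=0$ shows that $v_1=v$. So every $\lambda_u$ with $u\in X_i$ fixes $X_j$ pointwise, and (4) finishes the proof. ∎

For disjoint $S,S'\subseteq I$, the *pattern* on $(S,S')$ is the restriction of $\gamma$ to the planes $X_i\times X_j$ with $i\in S$ and $j\in S'$. We count the patterns that occur among all codes with the fixed frame.

**Lemma 11.** *Let $\{\Omega,\Omega'\}$ be good, and let $O\subseteq\Omega$ and $O'\subseteq\Omega'$ be $H$-orbits. There are at most $q^{|O||O'|/q^2}$ patterns on $(O,O')$. The inequality is strict unless $|O|=|O'|=q$.*

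*Proof.* Assume $|O|\ge|O'|$ and fix $i\in O$. By $H$-equivariance, it suffices to count patterns on $(\{i\},O')$. By (G1), the coordinate permutations of $g_u$ and $\lambda_u$ on $\Omega'$ are induced by elements of $H$.

If $|O'|<q$, Lemma 10 shows that there is only one pattern. Otherwise, write $|O'|=hq$. The $p$-group $H$ preserves a partition of $O'$ into $h$ blocks of size $q$. Choose representatives $j_1,\dots,j_h$ of the blocks and a nonzero $u_*\in X_i$.

We claim that the tuple $(g_{u_*}^{-1}(j_t))_{t\le h}$ determines the pattern. If two codes give the same tuple, then $\lambda_{u_*}(j_t)=j_t=\lambda_0(j_t)$. By Lemma 10, all $\lambda_u$ with $u\in X_i$ fix every $j_t$. Any other coordinate in the block of $j_t$ then has at most $q-1$ images under these maps. Lemma 10 shows that the two patterns agree.

The group $H$ induces at most $p^{h-1}$ permutations of the blocks. So there are at most $p^{h-1}q^h\le q^{2h-1}$ tuples. Finally, $2h-1\le h^2\le|O||O'|/q^2$, with equality throughout only if $|O|=|O'|=q$. ∎

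By (4), a pair of orbits that is not good has $O(1)$ patterns. Multiplying over unordered pairs, we find that each frame belongs to at most
$$q^{\,n^2/(2q^2)+O(n^{3/2})} \tag{5}$$
codes.

### 3.4 Proof of Theorem 3

For $\ell(G)=0$, the bound follows from (3) and (5).

In general, let $Z$ be the union of the large orbits, let $\ell=|Z|$, and let $S$ be the complement of $Z$. The shortened code $C_S=C\cap F^S$ is an orbit of the stabilizer of $0\in F^Z$. This stabilizer has no large orbits in $S$, and $|C_S|\ge q^{|S|}/p^\rho$. So the case already proved bounds the number of choices for $C_S$.

By Lemma 8, the action of $G$ on $Z\times F$ is generated by at most $\eta q\ell$ elements. Lift them to $G$, and let $\Gamma$ be the subgroup generated by the lifts. Given $P$, there are at most $2^{n\ell/(4q^2)}$ choices for $\Gamma$.

If $N$ is the kernel of the action on $F^Z$, then $G=\Gamma N$ and $N0\subseteq C_S$. Hence $C=\Gamma C_S$. Since $(n-\ell)^2\le n^2-n\ell$, the number of codes with $\ell(G)=\ell$ is at most
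$$q^{\,n^2/(2q^2)-n\ell/(4q^2)+O(\rho n+n^{3/2}\log n)}. \tag{6}$$
Summing over $\ell$ proves the upper bound. Perfect codes have $p$-power size and $\rho=O(\log n)$, so (1) completes the proof. ∎

## 4. Stability in the binary case

From now on $q=2$, the code $C$ is transitive and extended perfect, and $G$ is a fixed Sylow 2-subgroup of $\operatorname{Aut}C$.

For a pair $j$ of coordinates, let $z_j$ be the word with support $j$. A *pairing* is a set $J$ of disjoint pairs of coordinates, each invariant under $G$, such that
$$C+z_j+z_{j'}=C\qquad(j,j'\in J).$$

**Proposition 12.** *For every $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, at most $2^{(1/8-\delta)n^2}$ of these codes have no pairing of size at least $(1/2-\varepsilon)n$.*

*Proof.* Otherwise, along a sequence of lengths, there are $2^{n^2/8-o(n^2)}$ codes without such a pairing. We may assume that they share the value of $\ell(G)$. By (6), this value is $o(n)$. By (3), we may also assume that they share a frame. Here $|I|=n-o(n)$.

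**Step 1: the action of $H$.** Call a good pair $\{\Omega,\Omega'\}$ *tight* if it has exactly $2^{|\Omega||\Omega'|/4}$ patterns. Since orbit sizes are bounded, each good pair that is not tight saves a fixed factor in (5). So all but $o(n^2)$ pairs are tight. There are at least $|I|/L$ orbits, and therefore all but $o(n)$ of them belong to a tight pair.

In a tight pair, all $H$-orbits have size two, by Lemma 11. Write $g_i=g_{e_i}$. By (4), the pattern is determined by the permutations induced on $\Omega'$ by $|\Omega|/2$ elements $g_i$, one for each $H$-orbit in $\Omega$. By (G1), $H$ must therefore induce at least $2^{|\Omega'|/2}$ permutations on $\Omega'$. The same holds for $\Omega$.

Thus all but $o(n)$ orbits $\Omega$ are *full*, meaning that the group induced by $H$ on $\Omega$ is generated by $|\Omega|/2$ disjoint transpositions.

**Step 2: a redundant generator.** Let $\Omega$ be full, of size $2t\ge4$. We claim that there are an $H$-orbit $O\subset\Omega$ and an orbit $\Omega^*\ne\Omega$ in $I$ with
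$$K_\Omega\le\langle K_{\Omega^*},\ g_i:i\in\Omega\setminus O\rangle. \tag{7}$$

Suppose not. Then for each $O$, the subgroup $\langle H,\ g_i:i\in\Omega\setminus O\rangle$ is proper in the 2-group $K_\Omega$. So it lies in the kernel of a homomorphism $\chi_O$ onto $\mathbb F_2$. Since $g_{i'}\in Hg_iH$ for $O=\{i,i'\}$, we have $\chi_O(g_i)=1$ exactly when $i\in O$.

Together these homomorphisms give a surjection $\chi:K_\Omega\to\mathbb F_2^t$ that kills $H$. It induces a map $\chi:X_\Omega\to\mathbb F_2^t$ with $\chi(gx)=\chi(g)+\chi(x)$. This map sends edges to edges.

The stabilizer in $K_\Omega$ of any word of $X_\Omega$ is conjugate to $H$. Its coordinate permutations on $\Omega$ are therefore generated by $t$ disjoint transpositions. These are the same transpositions as for $H$, because a 2-group cannot contain two distinct overlapping transpositions. So for $O=\{i,i'\}$, some element fixing $x+e_i$ maps $x$ to $x+e_i+e_{i'}$. This element lies in $\ker\chi$.

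Consequently $\chi(x)$ depends only on the $t$ sums $x_i+x_{i'}$. The resulting map from the $t$-cube to itself is surjective and sends edges to edges, so it is an automorphism. It fixes $0$ and the unit vectors, so it is the identity. Thus $K_\Omega$ acts on these sums by translations, and it preserves each $O$.

But $G$ is transitive on $\Omega$, and it is generated by the groups $K_{\Omega'}$ over all orbits $\Omega'\subseteq I$. So some $K_{\Omega^*}$ with $\Omega^*\ne\Omega$ fails to preserve some $O\subset\Omega$. The group $K_{\Omega\cup\Omega^*}$ is transitive on $F^\Omega$, with stabilizer $K_{\Omega^*}$. Every orbit of this stabilizer on $\Omega$ meets $\Omega\setminus O$. This gives (7), a contradiction.

**Step 3: almost all orbits have size two.** Suppose the frame has $s$ full orbits of size at least 4. For each code, draw the arrows $\Omega\to\Omega^*$ supplied by Step 2. A loopless digraph with out-degrees at most one is 3-colourable. So we can select $h=\lceil s/3\rceil$ of these orbits with no arrows between them.

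By (7), $G$ is generated by $H$ and the $g_i$ with $i$ outside the $h$ corresponding sets $O$. To determine these generators we do not need the patterns between two selected sets $O$. There are at most $2^n$ possible selections. Hence (5) improves to
$$2^{\,n^2/8-\binom h2+O(n^{3/2})}.$$
It follows that $s=o(n)$.

**Step 4: the pairing.** There are now $n/2-o(n)$ orbits of size two. One of them forms a tight pair with all but $o(n)$ of the others.

Let $\Omega=\{i,i'\}$ and $\Omega'=\{j,j'\}$ be tight, and consider any code with our frame. There are two patterns on this pair. So, after naming the coordinates suitably, another code with the frame has $\gamma'(e_i+e_j)\ne\gamma(e_i+e_j)$. Applying (4) in both directions gives
$$\gamma(e_i+e_{j'})=\gamma'(e_i+e_j)=\gamma(e_{i'}+e_j).$$

Equal colours give equal fibres. Hence two codewords of $C$ differ by $w=z_\Omega+z_{\Omega'}$. Every $g\in G$ satisfies $g(x+w)=gx+w$, so transitivity gives $C+w=C$. Thus every code with our frame has a pairing of size $n/2-o(n)$, a contradiction. ∎

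## 5. Codes with a large pairing

**Proposition 13.** *There is $\varepsilon>0$ such that the following holds for large $n$. Apart from at most $2^{\binom k2-n/5}$ equivalence classes, every transitive extended perfect code with a pairing of size at least $(1/2-\varepsilon)n$ is equivalent to a twisted quadratic code.*

*Proof.* Take a pairing $J$ of maximum size $m=n/2-d$, where $d\le\varepsilon n<n/4$. Let $D$ be the set of the remaining $2d$ coordinates.

**Step 1: fibres.** Map the bits $(u_j,u'_j)_{j\in J}$ to $(\sigma,y)$, where $\sigma=\sum u_j$ and $y_j=u_j+u'_j$. The kernel of this map is spanned by the words $z_j+z_{j'}$ and has size $2^{m-1}$. So $C$ is described by its fibres
$$C_\xi\subseteq\mathbb F_2\times\mathbb F_2^J\qquad(\xi\in\mathbb F_2^D).$$
Each $g\in G$ induces an element $\bar g\in E=E_J$, and $C_{g\xi}=\bar gC_\xi$.

Let $G_0$ be the stabilizer of $0\in\mathbb F_2^D$. It is transitive on $C_0$. Since $C$ has distance 4, the set $C_0$ is the graph of a function $f_0$ on some set $Y$. By Lemma 4, $Y$ is a subspace and $f_0$ is quadratic.

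Any $(\sigma,y)$ with $y\ne0$ is represented by a word of the same weight as $y$. So $Y$ is an even-weight code with no word of weight two. It has at least $m>2^{r-2}$ odd cosets, and hence $\dim Y\le m-r$. On the other hand, all nonempty fibres have size $|Y|$, so
$$2^{2m+2d-r-1}=|C|\le2^{m-1}\,|Y|\,2^{2d}.$$
Therefore $\dim Y=m-r=k-d$, every fibre is nonempty, and $G$ is transitive on $\mathbb F_2^D$.

Identify the affine space of odd cosets of $Y$ with $\mathbb A$, and identify $j\in J$ with $e_j+Y$. Then $J\subseteq\mathbb A$, and $Y$ consists of the words of $\mathcal H$ supported in $J$.

The $2d$ fibres $C_{e_i}$, for $i\in D$, are pairwise disjoint. Each is the graph of a function on an odd coset of $Y$. This coset is not in $J$, since $C$ has no word of weight two. There are $d$ remaining odd cosets, and each carries at most two disjoint graphs. So each carries exactly two of these fibres, and they are interchanged by $z$.

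**Step 2: edge labels.** Let $U\le E$ be the stabilizer of $C_0$, and put $W=E/U\langle z\rangle\cong\mathbb F_2^m$. By Lemma 4, the image of $U$ is maximal isotropic for the commutator form on $E/\langle z\rangle$. This form therefore gives a nondegenerate bilinear map
$$\langle\cdot,\cdot\rangle:U\times W\to\mathbb F_2.$$
There is also a linear map $\pi:W\to\mathbb F_2^J/Y$, induced by $[a,b,c]\mapsto b+Y$.

Let $\phi(\xi)\in W$ be the class of any $e\in E$ with $C_\xi=eC_0$. Then $\phi(\xi)=\phi(\xi')$ exactly when $C_{\xi'}\in\{C_\xi,zC_\xi\}$. Moreover, $\phi(g\xi)=\phi(g0)+\phi(\xi)$.

Label each edge $\xi\xi'$ of the cube $\mathbb F_2^D$ by $\phi(\xi)+\phi(\xi')$. The labels are $G$-invariant. By Step 1 and transitivity, they form a set $\Sigma$ of size $d$, and each label occurs exactly twice at every vertex. The map $\pi$ is a bijection from $\Sigma$ to $\mathbb A\setminus J$. Put
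$$\kappa=d-\dim\langle\Sigma\rangle.$$

The labels around a square sum to zero. The two edges with label $s$ at a vertex span a square, whose other two edges therefore have a common label $\tau s$. By transitivity, $\tau s$ does not depend on the vertex. Looking from the opposite vertex gives $\tau^2=1$. Every square is of one of three types:

* *flat*: opposite edges have equal labels;
* *folded*: the labels in cyclic order are $s,s,\tau s,\tau s$, with $s\ne\tau s$;
* *rainbow*: the four labels are distinct.

For each $i\in D$ there is a unique $i^*\ne i$ with $\phi(e_i+e_{i^*})=0$. The matching $i\leftrightarrow i^*$ is invariant under $G_0$. If $\phi(e_i)=s$, then $\phi(e_{i^*})=\tau s$.

**Step 3: we have $d\le6\kappa+2r$.** First, every label occurs in a folded or rainbow square. Suppose instead that $s$ occurs only in flat squares. Then the edges labelled $s$ are exactly those in two fixed directions $i,i'$. The pair $\{i,i'\}$ is thus $G$-invariant.

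Also, the fibres $C_\xi$ and $C_{\xi+e_i+e_{i'}}$ have the same value of $\phi$. They are disjoint, so $C_{\xi+e_i+e_{i'}}=zC_\xi$ for every $\xi$. We could therefore add $\{i,i'\}$ to $J$, contrary to maximality.

Rainbow squares give four-term linear relations on $\Sigma$. At most $\kappa$ of these relations span all of them. Hence at most $4\kappa$ labels occur in rainbow squares.

To bound the folded labels, we prove that
$$\pi\text{ is injective on the span of }\{s+\tau s:s\in\Sigma\}. \tag{8}$$
For $h\in G_0$ and $\phi(e_i)=s$, the commutator formula gives
$$\bar hC_{e_i}=z^{\langle\bar h,s\rangle}C_{e_i}.$$
So $h$ interchanges the two $s$-edges at $0$ exactly when $\langle\bar h,s\rangle=1$. Since $h$ preserves the matching $i\leftrightarrow i^*$, we obtain $\langle\bar h,s+\tau s\rangle=0$.

Thus any $v$ in the span in (8) is orthogonal to $\bar G_0$. If $\pi(v)=0$, it is also orthogonal to $U_0=\{[0,0,c]:c\in Y^\perp\}$. But $U=\bar G_0U_0$, because $G_0$ is transitive on $C_0$. Hence $v=0$, proving (8).

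If $\tau$ has $t$ cycles of length two, the span in (8) has dimension at least $t-\kappa$. So $t\le\kappa+r$, and
$$d\le4\kappa+2t\le6\kappa+2r. \tag{9}$$

**Step 4: codes with $\kappa\ge1$ are rare.** Fix $d$ and $\kappa\ge1$. Up to permuting the pairs, there are at most $n^d$ choices for $Y$. Interchanging coordinates within pairs adds an arbitrary linear function to $f_0$. So up to equivalence there are at most $2^{\binom{k-d}2}$ choices for $f_0$. These choices determine $U$ and $W$. There are then at most $2^{m(d-\kappa)}$ choices for $W_0=\langle\Sigma\rangle$.

The map $\phi$ takes values in $W_0$, so every $\bar g$ lies in the preimage $E_0\le E$ of $W_0$. Let $Q$ be the group induced by $E_0$ on $\{eC_0:e\in E_0\}$. The elements of $U$ orthogonal to $W_0$ act trivially on this set. Hence $|Q|\le2^{2d+1}$.

All the fibres are determined by the image of $G$ in $P_D\times Q$, where $P_D$ is a suitable Sylow 2-subgroup of the isometry group of $\mathbb F_2^D$. There are $2^{O(d^2)}$ choices for $P_D$. The product has order $2^{O(d)}$, so it has $2^{O(d^2)}$ subgroups.

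Since $m=k+r-d$, the binary logarithm of the number of classes is at most
$$rd+\binom{k-d}2+m(d-\kappa)+O(d^2)\ \le\ \binom k2-\kappa m+O(d^2+rd).$$
By (9) and $d\le\varepsilon n$, we have $d^2+rd=O(\kappa(\varepsilon n+r^2))$, with an absolute constant. For sufficiently small $\varepsilon$ and large $n$, the displayed bound is thus at most $\binom k2-n/4$. Summing over $d$ and $\kappa$ gives at most $2^{\binom k2-n/5}$ classes.

**Step 5: codes with $\kappa=0$ are twisted quadratic.** There are no rainbow squares, so $\tau$ has no fixed points by Step 3. Through $\pi$, it defines a matching $M$ covering $\mathbb A\setminus J$. This matching is independent by (8).

Opposite edges of every square have labels in the same $\tau$-orbit. So the $\tau$-orbit of an edge label depends only on the direction of the edge. This divides $D$ into sets of four coordinates, one for each edge of $M$, which we take as the quads. A square with directions in different quads is flat. Hence $\phi$ is the sum of its restrictions to the quads.

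Consider a quad with labels $s$ and $s'=\tau s$, corresponding to $\alpha$ and $\beta$. Using the matching $i\leftrightarrow i^*$, name its coordinates $u,u',v,v'$ so that
$$\phi(e_{u'})=\phi(e_v)=s,\qquad \phi(e_u)=\phi(e_{v'})=s',\qquad \phi(e_u+e_{u'})=\phi(e_v+e_{v'})=0.$$

These values determine $\phi$ on the quad, because each vertex has two edges of each label. The other four words of weight two must have value $s+s'$. The remaining edges at $e_{u'}+e_v$ and $e_u+e_{v'}$ then determine the values at weight three, and the last value follows. The function $y_\alpha s+y_\beta s'$ from Section 2 satisfies the same conditions, so it equals $\phi$ on the quad.

The fibre $C_\xi$ lies over the coset $\pi(\phi(\xi))$. In terms of the map $y:\mathbb F_2^n\to\mathbb F_2^{\mathbb A}$ defined by $M$, this says that $y(x)\in\mathcal H$ for every $x\in C$.

Each fibre $x+\langle\Pi_x\rangle$ of $y$ is an $(n/2)$-dimensional cube whose edges join words at distance two. The code $C$ meets it in an independent set. So $C$ contains at most half of the fibre, with equality only for a level set of the function $\sigma$ of Section 2. Since $|C|=|\mathcal H|\,2^{n/2-1}$, equality holds over every word of $\mathcal H$. Therefore
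$$C=\{x:y(x)\in\mathcal H,\ \sigma(x)=f(y(x))\}$$
for some function $f$ with $f(0)=0$.

Finally, $G$ preserves each cell and acts on $y$ by translations. Thus $G\le\mathcal G_M$. By Lemma 5, its image in $E_{\mathbb A}$ is transitive on the graph of $f$. Lemma 4 shows that $f$ is quadratic. ∎

## 6. Proofs of Theorems 1 and 2

Call an equivalence class *generic* if it contains a code $C(f,M)$ with $B_f$ generic. There are $2^{O(r^2)}$ independent matchings, and $\binom k2=n^2/8-O(n\log n)$. By Propositions 7(a), 12 and 13, and the estimate for non-generic forms, there are
$$O\bigl(2^{\binom k2-n/5}\bigr) \tag{10}$$
non-generic classes of transitive extended perfect codes. The extension of a transitive perfect code is transitive. So at most $n$ times this many classes of transitive perfect codes have a non-generic extension.

Let $\mu_t$ be the number of independent matchings with $t$ edges. The group $\mathrm{AGL}$ acts freely on the pairs $(B,M)$ with $B$ generic. By Proposition 7, the number of generic classes with $|M|=t$ is
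$$\bigl(1-O(2^{-n/3})\bigr)\,\frac{2^{\binom k2}\mu_t}{|\mathrm{AGL}|}. \tag{11}$$
Each of them gives exactly $n/2-2t$ classes of transitive perfect codes.

To estimate $\mu_t$, choose an ordered list of $t$ independent directions, and then one of the $n/4$ edges in each direction. This gives
$$\mu_t\le\nu_t:=\frac{(n/4)^t}{t!}\prod_{i=0}^{t-1}\left(\frac n2-2^i\right).$$
Disjointness excludes at most $2r$ edges at each step, so $\mu_t=(1-O(r^2/n))\nu_t$. Also $\nu_{t-1}/\nu_t\le16r/n^2$ for $1\le t\le r-1$. Hence all but a fraction $O(r/n^2)$ of the independent matchings have $r-1$ edges. Finally,
$$\frac{\nu_{r-1}}{|\mathrm{AGL}|}=\frac{(n/4)^{r-1}}{(n/2)\,(r-1)!}=\frac{2^{(r-1)(r-3)}}{(r-1)!}.$$

Summing (11) gives the first formula of Theorem 1. Weighting the sum by $n/2-2t$ gives the second. In both cases, the exceptions from (10) form a fraction $O(2^{-n/6})$. All the generic codes and their transitive puncturings are propelinear. This proves Theorem 1 and Theorem 2(a).

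When $t=r-1$, Proposition 6 gives rank $n-1$. Proposition 7(c) shows that the corresponding perfect codes have trivial codeword stabilizers. This proves Theorem 2(b). Part (c) was proved in Section 2.2. ∎

For $q>2$, Theorem 3 gives only the leading term of the logarithm. We leave open the typical structure and an asymptotic formula in that case.
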